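\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\newcommand\R{\mathbb{R}}
\newcommand\calL{\mathcal{L}}
\newcommand\calS{\mathcal{S}}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\Ln{\mathcal{L}^n}
\newcommand\res{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Special functions of bounded deformation\\[2mm]
and bounded variation: elementary proofs}\\[5mm]
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.85\textwidth}
{\bf Abstract.} Conti, Focardi and Iurlano showed that a bounded $BD$ function can fail to have bounded variation even if its strain is a pure jump measure, or a pure Cantor measure. They also showed that $\Hn$-almost every discontinuity point of an $SBD^p$ function is a jump point. We give short proofs of these theorems, in every dimension $n\ge2$ and for every $p>1$. Both counterexamples come from one telescoping sum of products of functions of one variable. The continuity theorem comes from an algebraic identity for $2u(z)-u(2z)$. Neither Ornstein's theorem nor any inequality of Korn or Poincar\'e type is assumed.
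\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subseteq\R^n$ be open, $n\ge2$. A field $u\in L^1(\Omega;\R^n)$ belongs to $BD(\Omega)$ if its strain $Eu:=(Du+Du^T)/2$ is a finite measure. By the work of Ambrosio, Coscia and Dal Maso \cite{ACD}, such a field has an approximate gradient $\nabla u$ almost everywhere, and
\[
Eu=e(u)\,\Ln+[u]\odot\nu\;\Hn\res J_u+E^cu .
\]
Here $[u]$ is the jump across the rectifiable set $J_u$, with normal $\nu$, and $E^cu$ is the Cantor part. The condition $E^cu=0$ defines the norm-closed subspace $SBD(\Omega)$. For $1<p<\infty$ one writes $u\in SBD^p(\Omega)$ if in addition $e(u)\in L^p$ and $\Hn(J_u)<\infty$.

Conti, Focardi and Iurlano \cite{CFI} asked how far these spaces are from $BV$. Their answer has a negative and a positive main result, and we give a simpler proof of each.

The negative result \cite[Theorems 3.1 and 3.6]{CFI} is that $\nabla u$ need not be integrable when $Eu$ is a pure jump or a pure Cantor measure. This strengthens Ornstein's theorem \cite{Orn} that Korn's inequality fails in $L^1$. The latter now has proofs by laminates \cite{CFM,FG,Con}, and there are related approaches by Riesz products \cite{KW} and martingales \cite{Cas}. The proof in \cite{CFI} realizes the laminate of \cite{CFM} on nested polyhedra and then removes the remaining elastic strain. For the Cantor example it repeats the iteration with cut-off functions at every stage. One can also obtain the jump example by combining Ornstein's theorem with Alberti's theorem on prescribed gradients \cite{Alb}, but the work then lies in those two results.

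In Section~\ref{s:ex} we write down both examples with the single formula \eqref{e:v}. The only approximation needed is that of a monotone function on an interval. As in \cite{CFM}, a shear is concentrated alternately in two directions. The closest construction is that of Lahti and Nguyen \cite{LN}, where the shear strain telescopes along product measures whose factors are refined in turn. Their field is continuous, has an absolutely continuous diagonal strain, and is separated from $BV$ through its singular strain, so it is neither of the examples sought here. Alternating sums of increments, which give our lower bound, are familiar from Riesz products and martingale transforms, see \cite{KW,Cas}.

The positive result \cite[Theorem 4.1]{CFI} is the approximate continuity of $SBD^p$ functions at $\Hn$-almost every point outside $J_u$. It was deduced from the Korn--Poincar\'e inequality for small jump sets of Chambolle, Conti and Francfort \cite{CCF}, an oscillation estimate in $BD$ from \cite{ACD}, a comparison of affine maps outside exceptional sets, and a covering argument. In Section~\ref{s:cont} one lemma, proved directly by slicing, and the standard density theorem for measures replace these four ingredients. The point is that passing from $u$ to $2u(z)-u(2z)$ turns affine maps into constants. One can then compare medians across scales, as De Giorgi, Carriero and Leaci did in $SBV$ \cite{DCL}. The combination $2u(z)-u(2z)$ is the classical Richardson extrapolation, and we undo it as in Marchaud's inequality. Estimating $(u(z)-u(y))\cdot(z-y)$ along segments is also a known device, see \cite{ACD,CCF,Con}, and truncated jump amplitudes appear in \cite{DM}.

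Section~\ref{s:disc} comments on related results, including the remaining theorem of \cite{CFI}, on piecewise affine functions. Throughout, $c$ denotes a constant depending only on $n$.

\section{Singular strain with a non-integrable gradient}\label{s:ex}

\begin{theorem}\label{t:ex}
Let $\Omega\subseteq\R^n$ be open and nonempty, $n\ge2$. Each of the following properties is satisfied by some $u\in BD(\Omega)\cap L^\infty(\Omega;\R^n)$ with $\nabla u\notin L^1$ and $u\notin GBV(\Omega;\R^n)$:
\begin{itemize}
\item[\rm(J)] $u\in SBD(\Omega)$, $e(u)=0$ almost everywhere, and $\Hn(J_u)=\infty$;
\item[\rm(C)] $Eu=E^cu$.
\end{itemize}
\end{theorem}

We treat the two cases together. In case (J), let $\calS$ be the space of step functions on $\R$ with finitely many jumps. In case (C), let $\calS$ be the space of continuous functions of finite variation whose derivative vanishes almost everywhere. In both cases $Df$ is a singular measure for all $f\in\calS$.

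A \emph{profile} is a nondecreasing function which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. We call it a \emph{staircase} if it belongs to $\calS$, and a \emph{ramp} if it is a primitive of an element of $\calS$. Both kinds exist. A staircase $H$ is given by $\chi_{[1/2,\infty)}$ in case (J) and by the Cantor function in case (C). Then $\psi(t):=2H(2t)-2H(2t-1)$ is a probability density in $\calS$ which vanishes outside $[0,1]$, and its primitive is a ramp.

\begin{lemma}\label{l:1d}
Every continuous profile $F$ can be uniformly approximated by staircases, and also by ramps $\tilde F$ with $\calL^1(\{\tilde F'\ne0\})$ arbitrarily small.
\end{lemma}
\begin{proof}
Pick $0=t_0<\dots<t_N=1$ with $F(t_i)=i/N$, and let $G$ be a staircase or a ramp. For small $\delta>0$,
\[
\tilde F(t):=\frac1N\sum_{i=0}^{N-1}G\Big(\frac{t-t_i}{\delta}\Big)
\]
is a profile of the same kind as $G$, and varies only on $N$ intervals of length $\delta$. It agrees with $F$ at each $t_i$, so $|\tilde F-F|\le1/N$ by monotonicity.
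\end{proof}

The next lemma contains the construction.

\begin{lemma}\label{l:block}
For every integer $m\ge2$ there is $v\in BV(\R^n;\R^n)$, vanishing outside $[0,1]^n$, such that
\[
e(v)=0,\qquad \|v\|_\infty+|Ev|(\R^n)\le c,\qquad \|\nabla v\|_{L^1}\ge m/2 .
\]
In case (J) $v$ belongs to $SBV$, and in case (C) $v$ is continuous.
\end{lemma}
\begin{proof}
Let first $n=2$, and read the indices of the coordinates $x_k$ and of the basis vectors $e_k$ modulo $2$. For ramps $F_1,\dots,F_m$, with derivatives $f_k\in\calS$, and staircases $F_0$, $F_{m+1}$, set
\begin{equation}\label{e:v}
v(x):=\sum_{k=1}^m f_k(x_k)\,\big(F_{k+1}-F_{k-1}\big)(x_{k+1})\;e_k .
\end{equation}
This is a $BV$ function which vanishes outside $[0,1]^2$. It is piecewise affine on finitely many rectangles in case (J), and continuous in case (C).

For $0\le k\le m$ let $\mu_k$ be the product of the probability measures $DF_k$, in the variable $x_k$, and $DF_{k+1}$, in the variable $x_{k+1}$. The measures $\mu_0$ and $\mu_m$ are singular. The others have the bounded densities $p_k(x):=f_k(x_k)f_{k+1}(x_{k+1})$. The derivative of the $k$-th term of \eqref{e:v} with respect to $x_{k+1}=x_{k-1}$ is $(\mu_k-\mu_{k-1})e_k$. Therefore the shear strain telescopes,
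\begin{equation}\label{e:tel}
D_2v_1+D_1v_2=\mu_m-\mu_0 .
\end{equation}
On the other hand, only odd $k$ contribute to $D_2v_1$. Its absolutely continuous part thus has density $s_{m-1}$, where
\[
s_k:=p_1-p_2+\dots+(-1)^{k+1}p_k .
\]

We choose the profiles so that
\begin{align}
|Df_k|(\R)\,\|F_{k+1}-F_{k-1}\|_\infty&\le 2^{-k}&&\text{for }1\le k\le m,\label{e:close}\\
\int_{\{p_k\ne0\}}|s_{k-1}|\,dx&\le\frac14&&\text{for }2\le k\le m-1.\label{e:thin}
\end{align}
This is possible by Lemma~\ref{l:1d}. Start from any ramps $F_1,F_2$ and a staircase $F_0$ close to $F_2$. For $k=2,\dots,m$ in turn, take $F_{k+1}$ close to $F_{k-1}$ and, if $k<m$, with $\{f_{k+1}\ne0\}$ of small measure. Both conditions can be met, because $f_k$ and the bounded function $s_{k-1}$ are fixed before $F_{k+1}$ is chosen.

Since $\|f_k\|_\infty\le|Df_k|(\R)$, condition \eqref{e:close} gives $\|v\|_\infty\le1$. The derivative of the $k$-th term of \eqref{e:v} with respect to $x_k$ has the factor $Df_k$. Hence it is singular, and by \eqref{e:close} its mass is at most $2^{-k}$. These derivatives make up the diagonal of $Ev$, so with \eqref{e:tel} we find that $Ev$ is singular and $|Ev|(\R^2)\le3$. Finally $\|s_1\|_{L^1}=1$, and by \eqref{e:thin}
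\[
\|s_k\|_{L^1}\ge\|s_{k-1}\|_{L^1}+\|p_k\|_{L^1}-2\int_{\{p_k\ne0\}}|s_{k-1}|\,dx\ge\|s_{k-1}\|_{L^1}+\frac12 .
\]
Thus $\|\nabla v\|_{L^1}\ge\|s_{m-1}\|_{L^1}\ge m/2$.

If $n>2$, multiply \eqref{e:v} by $\psi(x_3)\cdots\psi(x_n)$ and let the other components be zero. The additional entries of the strain contain a factor $D\psi$, so they are singular, with mass at most $c$. The lower bound is unchanged because $\int\psi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Take disjoint cubes $Q_j=y_j+[0,\ell_j]^n$, $j\ge0$, with $\ell_j\le1$, inside a compact subset of $\Omega$. Let $v^j$ be given by Lemma~\ref{l:block} with $m\ge2^{j+1}\ell_j^{1-n}$, and put
\[
u(x):=\sum_{j\ge1}2^{-j}\,v^j\Big(\frac{x-y_j}{\ell_j}\Big).
\]
The series converges uniformly and in the $BD$ norm, so $u\in BD\cap L^\infty$ and $e(u)=0$. In case (C) $u$ is continuous, hence $Eu=E^cu$. In case (J) $u\in SBD(\Omega)$, and we ensure $\Hn(J_u)=\infty$ by adding $\sum_j2^{-j}\chi_{T_j}e_1$, where the $T_j$ are disjoint closed slabs of $Q_0$ parallel to one face.

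In both cases $\int_{Q_j}|\nabla u|\,dx\ge1$ for all $j\ge1$. Thus $\nabla u\notin L^1_{\rm loc}(\Omega)$, and $u\notin BV_{\rm loc}$. Bounded $GBV$ functions are in $BV_{\rm loc}$ by definition, so $u\notin GBV(\Omega;\R^n)$.
\end{proof}

\section{Approximate continuity outside the jump set}\label{s:cont}

Let $S_u$ be the set of points $x\in\Omega$ for which there is no $a\in\R^n$ with $\fint_{B_r(x)}|u-a|\,dz\to0$ as $r\to0$.

\begin{theorem}\label{t:cont}
Let $\Omega\subseteq\R^n$ be open and $p>1$. Every $u\in SBD^p(\Omega)$ satisfies $\Hn(S_u\setminus J_u)=0$.
\end{theorem}

We use two standard facts.
\begin{itemize}
\item \emph{Slicing} \cite[Theorem 4.5]{ACD}. Let $u\in SBD$ and $|\theta|=1$. On almost every line parallel to $\theta$ the function $u\cdot\theta$ is in $SBV$. Its approximate derivative is $e(u)\theta\cdot\theta$, and it jumps only at points of $J_u$, with amplitude $|[u]\cdot\theta|$.
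\item \emph{Densities} \cite[Theorem 2.56]{AFP}. If $\lambda$ is a finite positive measure and $\limsup_{r\to0}r^{1-n}\lambda(B_r(x))\ge\tau>0$ on a Borel set $A$, then $\tau\Hn(A)\le c\lambda(A)$.
\end{itemize}

For $t\in(0,\infty]$ we write $|a|_t:=\min\{|a|,t\}$, which is subadditive in $a$, and
\[
\lambda_t:=|e(u)|\,\Ln+|[u]|_t\,\Hn\res J_u .
\]
A number $a$ is a \emph{median} of a scalar function $w$ on a ball if each of the sets $\{w\ge a\}$ and $\{w\le a\}$ fills at least half of that ball.

\begin{lemma}\label{l:med}
Let $u\in SBD(B_{2r})$, $1\le i\le n$, and let $a$ be a median of $w(z):=2u_i(z)-u_i(2z)$ on $B_r$. Then
\[
\fint_{B_r}|w-a|_t\,dz\le c\,r^{1-n}\lambda_t(B_{2r})\qquad\text{for all }t\in(0,\infty].
\]
\end{lemma}
\begin{proof}
Replacing $u$ by $u(r\,\cdot)$, we may assume $r=1$. Set
\[
g(y,z):=(u(z)-u(y))\cdot(z-y).
\]
Fix $\xi$ with $0<|\xi|<4$. By slicing and subadditivity, for almost every $y$ such that the segment $I:=[y,y+\xi]$ lies in $B_2$,
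\[
|g(y,y+\xi)|_t\le4\int_I|e(u)|\,d\mathcal H^1+4\sum_{I\cap J_u}|[u]|_t .
\]
We integrate in $y$, first along each line parallel to $\xi$ and then over these lines. A given point of a line belongs to $I$ for a set of $y$ of length at most $4$. By Fubini's theorem and the area formula the integral is therefore at most $16\lambda_t(B_2)$. Integrating in $\xi$ gives
\begin{equation}\label{e:g}
\int_{B_2}\int_{B_2}|g(y,z)|_t\,dy\,dz\le c\lambda_t(B_2).
\end{equation}

In the combination $G(y,z):=2g(y,z)-g(y,2z)$ the terms $u(y)\cdot z$ cancel:
\[
G(y,z)=2\big(u(z)-u(2z)\big)\cdot z+u(y)\cdot y-\big(2u(z)-u(2z)\big)\cdot y .
\]
Consequently, for $y,z\in B_1$,
\[
G(y,z)-G(y+e_i,z)=w(z)-b(y),
\]
where $b(y):=u(y+e_i)\cdot(y+e_i)-u(y)\cdot y$ does not depend on $z$. The left-hand side is a combination of four values of $g$, and \eqref{e:g} bounds the integral of $|\cdot|_t$ of each of them over $B_1\times B_1$. Choosing a suitable $y$, we obtain a constant $b$ with
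\[
\fint_{B_1}|w-b|_t\,dz\le c\lambda_t(B_2).
\]
Since $|w-b|\ge|a-b|$ on at least half of $B_1$, the number $|a-b|_t$ is at most twice this average. The assertion follows by subadditivity.
\end{proof}

We apply the lemma twice: with a small $t$ to show that the medians converge, and with $t=\infty$ to obtain convergence in the mean.

\begin{proof}[Proof of Theorem~\ref{t:cont}]
The measure $\lambda:=|e(u)|^p\Ln+(1+|[u]|)\Hn\res J_u$ is finite, since $|[u]|\le\sqrt2\,|[u]\odot\nu|$. For $\tau>0$ let $A$ be the set of $x\in\Omega\setminus J_u$ with $\limsup_{r\to0}r^{1-n}\lambda(B_r(x))\ge\tau$. Then $\tau\Hn(A)\le c\lambda(A)<\infty$. This gives successively $\Ln(A)=0$, $\lambda(A)=0$ and $\Hn(A)=0$. It is therefore enough to show that $x\notin S_u$ whenever $\lambda(B_r(x))=o(r^{n-1})$.

Assume $x=0$ and let $\alpha:=1-1/p>0$. H\"older's inequality gives $\int_{B_r}|e(u)|\,dz=o(r^{n-1+\alpha})$, and hence
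\begin{equation}\label{e:small}
r^{1-n}\lambda_{r^\alpha}(B_{2r})=o(r^\alpha),\qquad r^{1-n}\lambda_\infty(B_{2r})=o(1).
\end{equation}
Fix $i$, and let $a_r$ be a median of $w(z):=2u_i(z)-u_i(2z)$ on $B_r$. By \eqref{e:small} and Lemma~\ref{l:med} with $t=r^\alpha$,
\[
\Ln\big(B_r\cap\{|w-a_r|\ge r^\alpha\}\big)=o(r^n).
\]
For small $r$ and all $s\in[r/2,r]$ this set fills less than half of $B_s$, which forces $|a_s-a_r|\le r^\alpha$. Summing a geometric series, we see that $a_r$ has a finite limit $a$ as $r\to0$. Now \eqref{e:small} and Lemma~\ref{l:med} with $t=\infty$ yield $\fint_{B_r}|w-a|\,dz\to0$.

To return to $u$, let $\varphi(r):=\fint_{B_r}|u_i-a|\,dz$. From
\[
2\big(u_i(z)-a\big)=\big(u_i(2z)-a\big)+\big(w(z)-a\big)
\]
we get $\varphi(r)\le\frac12\varphi(2r)+o(1)$, and by iteration $\varphi(2^{-k})\to0$. As $\varphi(r)\le2^n\varphi(2^{-k})$ for $2^{-k-1}\le r\le2^{-k}$, it follows that $\varphi(r)\to0$. This holds for every $i$, so $0\notin S_u$.
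\end{proof}

\section{Discussion}\label{s:disc}

Mollifying the fields of Lemma~\ref{l:block} shows that Korn's inequality fails in $L^1$, so this fact is a by-product of the construction. Caroccia \cite{Car} has proved that every $BD$ function with $\nabla u\in L^1$ is in $BV$. The non-integrability of $\nabla u$ in Theorem~\ref{t:ex} is thus the only possible obstruction.

In Theorem~\ref{t:cont} the assumption $p>1$ serves only to make the errors $r^\alpha$ summable over dyadic scales. Thanks to the truncation, no summability is required of the jump part, in contrast with the Riesz potential criterion of \cite{DG}. The argument does not decide whether $\Hn(S_u\setminus J_u)=0$ for all $u\in BD$. For bounded $u$ and $p\ge2$ the theorem also follows from Friedrich's embedding $SBD^2\cap L^\infty\subset SBV$ \cite{Fri}, which rests on a piecewise Korn inequality.

The remaining result of \cite{CFI}, Theorem 2.2 there, already has a short proof. For completeness we recall it in condensed form; the argument is theirs. Let $\Omega$ be bounded and Lipschitz, let $(E_k)$ be a Caccioppoli partition of $\Omega$, and let $u=A_k\cdot x+b_k$ on $E_k$. The perimeters in $\R^n$ satisfy $\sum_kP(E_k)\le\sum_kP(E_k;\Omega)+\Hn(\partial\Omega)<\infty$. Denote by $u^M$ the truncation of $u$ at the levels $\pm M$. Then $u_k:=u^M\chi_{E_k}\in SBV(\R^n)$ has compact support, so $Du_k(\R^n)=0$. Since $\nabla u_k\in\{0,A_k\}$,
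\[
\int|\nabla u_k|\,dx=\Big|\int\nabla u_k\,dx\Big|\le|D^su_k|(\R^n)\le M\,P(E_k).
\]
Hence $\sum_ku_k$ converges to $u^M$ in the $BV$ norm. It follows that $u\in GSBV(\Omega)$, with $\nabla u=A_k$ on $E_k$ and with $J_u$ contained in the interfaces up to an $\Hn$-null set. Vector fields are treated componentwise. This covers every $u\in SBD(\Omega)$ with $e(u)=0$ and $\Hn(J_u)<\infty$, because such fields are piecewise affine on a Caccioppoli partition \cite[Theorem A.1]{CGP}.

\end{document}
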